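\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{The largest index of log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dlog}{\operatorname{dlog}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(P\in X,\Delta)$ be an $n$-dimensional log canonical pair such that $P$ is a center of log canonical singularities and $\Delta$ has hyperstandard coefficients with denominator $\lambda$. Put $u_1=\lambda$ and $u_{j+1}=u_j(u_j+1)$. We prove that the largest index of such a pair is exactly $u_{n-1}(2u_{n-1}-1)$, for every $\lambda\geq2$ if $n\leq3$, and for every sufficiently large $\lambda$ in each higher dimension. For all $\lambda$ we obtain a polynomial bound with the optimal exponent.
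\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Our aim is to find the largest index of a log canonical pair $(P\in X,\Delta)$ having the point $P$ as a center of log canonical singularities. Suppose first that $\Delta$ has standard coefficients. Extending Ishii's theorem on isolated singularities \cite{I}, Fujino \cite{F2} listed the indices in dimension three. The largest is $66$. In higher dimension he reduced boundedness to the log Minimal Model Program and to a conjecture on pluricanonical representations. Boundedness is now known in dimension four by \cite{JL}, and in every dimension by the work of OpenAI \cite{O2} and Hu, Liu and Shen \cite{HLS}. These results do not identify the largest index. For projective Calabi--Yau pairs with standard coefficients there is a conjectural value, due to Esser, Totaro and Wang \cite[Conjecture 3.4]{ETW}.

We work with the larger coefficient sets
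$$
\Phi_\lambda=\Big\{1-\frac{j}{\lambda m}\ \Big|\ j,m\in\bZ,\ 0\leq j\leq\lambda,\ m\geq1\Big\},\qquad \lambda\geq2 .
$$
The set $\Phi_2$ consists of the standard coefficients. The set $\Phi_\lambda$ contains $\Phi_2$ and all multiples of $1/\lambda$ in $[0,1]$, so every rational boundary is covered by some $\lambda$. Define
$$
u_1=\lambda,\quad u_{j+1}=u_j(u_j+1),\qquad N_0(\lambda)=\lambda,\quad N_d(\lambda)=u_d(2u_d-1).
$$
Thus $N_d(\lambda)$ is a polynomial of degree $2^d$, and $N_d(2)=2,6,66,3486,\dots$.

\begin{thm}\label{A}
Let $n\geq2$. Assume that $n\leq3$, or that $\lambda$ is sufficiently large in terms of $n$. Consider the $n$-dimensional log canonical pairs $(P\in X,\Delta)$ with coefficients in $\Phi_\lambda$ for which $P$ is a center of log canonical singularities. Their largest index is exactly $N_{n-1}(\lambda)$. In particular, in dimension three it is
$$\lambda(\lambda+1)(2\lambda^2+2\lambda-1)\qquad\text{for every }\lambda\geq2 .$$
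\end{thm}

As in \cite{F2}, the bound really depends on the dimension $\mu\leq n-1$ of a minimal center over $P$ on a dlt model. This number is also called the coregularity (see Definition (\ref{mu})).

\begin{thm}\label{B}
For each $\mu\geq0$ there are constants $C_\mu$ and $\lambda_\mu$, with $\lambda_0=\lambda_1=\lambda_2=2$, having the following properties. Let $(P\in X,\Delta)$ be a log canonical pair of any dimension $n$ with coefficients in $\Phi_\lambda$, such that $P$ is a center of log canonical singularities. Let $\mu$ be its coregularity and $I$ its index.
\begin{enumerate}
\item $I\leq C_\mu\lambda^{2^\mu}$ for every $\lambda\geq2$.
\item If $\lambda\geq\lambda_\mu$, then $I\leq 2N_\mu(\lambda)$. If moreover $\lambda$ is even or $\mu=n-1$, then $I\leq N_\mu(\lambda)$.
\item For all $\lambda\geq2$ and $n\geq\max\{2,\mu+1\}$, the value $I=N_\mu(\lambda)$ is attained by a pair with $\lambda\Delta$ integral.
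\end{enumerate}
\end{thm}

There is a parallel statement for projective pairs, Corollary (\ref{global}). For those, the bounds $2\lambda$ in coregularity zero and $120\lambda^2$ in coregularity one were proved in \cite{FMM} and \cite{FFMP}, where $\lambda$ is the Weil index. See also \cite{Bi} for polynomial bounds on surfaces. The main new step in this paper is Proposition (\ref{toric}): a pluricanonical character whose order is within a constant factor of the maximum comes from a translation of an algebraic torus.

For $\mu\geq3$ our $\lambda_\mu$ is ineffective. We expect that one can always take $\lambda_\mu=2$, but we have not proved this. In particular, for standard coefficients and $n\geq4$ we do not obtain the sharp value, and the conjecture of Esser, Totaro and Wang is not settled here.

The proof in higher dimension uses three recent theorems, stated in Theorem (\ref{recent}). One of them is boundedness for fixed $\lambda$, which we do not reprove. We also borrow several ideas. The reduction to a minimal center is due to Fujino \cite{F1,F2} and Koll\'ar \cite{Ko}. The use of volumes of quotients is due to Hacon, McKernan and Xu \cite{HMX}. Lemma (\ref{weight}) is an equivariant form of the method for bounding moduli denominators used by OpenAI and in \cite{HLS}. The product-sum inequalities of Section \ref{s2} follow \cite{Av,AKN}. The numbers $u_j$ occur in \cite{A3}, and our examples are modeled on those of \cite{ETW}.

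The paper is arranged as follows. Section \ref{s1} contains definitions and quoted results. Section \ref{s2} solves the problem for tori. In Section \ref{s3} we bound pluricanonical characters by a polynomial in $\lambda$, and we find the sharp bound for curves and surfaces. Section \ref{s4} treats characters of nearly maximal order. The main theorems are deduced in Section \ref{s5}, and Section \ref{s6} gives the examples.

\begin{notation}
Varieties are defined over $\bC$. The index of $(P\in X,\Delta)$ is the least $m\geq1$ such that $m(K_X+\Delta)$ is Cartier at $P$. The letters $C$ and $c$ denote positive constants which are independent of $\lambda$ and may change from line to line. The polar divisor of a function $\psi$ is $(\psi)_\infty$.
\end{notation}

\section{Preliminaries}\label{s1}

For a rational $m$-canonical form $\sigma$ on $Y$ and a prime divisor $E$ over $Y$, put
$$a_\sigma(E)=1+\tfrac1m\ord_E\sigma .$$
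This is the log discrepancy of $E$ for $(Y,-\frac1m\dv\sigma)$. Under a finite extension of function fields it is multiplied by the ramification index.

\begin{defn}
A \emph{pair of level $\lambda$} is a normal projective variety $Y$ with a rational $\lambda$-canonical form $\theta$ such that $B=-\frac1\lambda\dv\theta$ is effective and $(Y,B)$ is klt. A birational self-map $\gamma$ of $Y$ is \emph{B-birational} if $\gamma^*\theta=\zeta\theta$ for a constant $\zeta$. We write $r(\gamma)$ for the order of $\zeta$.
\end{defn}

Note that $a_\theta$ takes values in $\frac1\lambda\bZ_{>0}$, and that $a_\theta(E)\leq1$ for prime divisors $E\subset Y$.

\begin{thm}\label{recent}
\begin{enumerate}
\item \textup{(Bie--Du--Yu \cite[Theorem 1.1]{BDY})} An $\epsilon$-lc weak Fano variety $Z$ of dimension $e$ satisfies $\vol(-K_Z)\leq C\epsilon^{-(2^e-e-1)}$, where $C$ depends only on $e$.
\item \textup{(\cite{O2}, \cite[Corollary 1.5]{HLS})} The index of a projective klt variety with $K\sim_\bQ0$ is bounded in terms of its dimension. For a pair of level $m$ and dimension at most $d$, the number $r(\gamma)$ divides an integer depending only on $d$ and $m$.
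\item \textup{(\cite{O1}; see also \cite[Section 1]{HLS})} A projective klt pair with pseudo-effective log canonical divisor has a good minimal model.
\end{enumerate}
\end{thm}

We also need the following older results.

\begin{thm}\label{older}
\begin{enumerate}
\item \textup{(\cite[Theorem 1.3]{BZ})} Let $(Z,\Sigma)$ be a projective lc pair of dimension $e$ with standard coefficients. Let $\mathsf M$ be a nef $\bQ$-Cartier divisor such that $L\mathsf M$ becomes Cartier on some resolution, and let $K_Z+\Sigma+\mathsf M$ be big. Then $|\lfloor m(K_Z+\Sigma+\mathsf M)\rfloor|$ is birational for some $m=m(e,L)$. In particular the volume is at least $m^{-e}$.
\item \textup{(\cite[Lemma 2.3.4, Theorem 3.1]{HMX})} The pairs in \textup{(1)} with $\mathsf M=0$ and bounded volume are log birationally bounded.
\item \textup{(\cite[Theorem 0.4]{Ou})} If $Y$ is projective, $\bQ$-factorial and lc with $-K_Y$ nef, then every torsion-free quotient of $T_Y$ has nonnegative degree on every movable curve class.
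\item \textup{(\cite[Theorems 26, 27]{Ka})} A normal variety which is finite and surjective over a torus, but not \'etale over it, has positive logarithmic Kodaira dimension.
\end{enumerate}
\end{thm}

\begin{defn}[{cf.~\cite[Definition 4.12]{F2}}]\label{mu}
Let $P$ be an lc center of an $n$-dimensional lc pair $(X,\Delta)$. The \emph{coregularity} $\mu$ is the least dimension of an lc center mapping to $P$ on a dlt model. Equivalently, $n-\mu$ is the largest rational rank of a quasi-monomial valuation centered at $P$ with log discrepancy zero. Hence $\mu$ is independent of the model and is unchanged by finite crepant covers.
\end{defn}

\begin{lem}\label{source}
Let $(V,\Delta)$ be dlt, and let $\sigma$ be an $m$-canonical form with $\dv\sigma=-m\Delta$. Let $f:V\to T$ be a projective contraction, and let $S$ be minimal among the lc centers mapping to a given closed point $o\in T$. Let $\psi$ be a birational self-map of $V$, lying over an automorphism of $T$ that fixes $o$, with $\psi^*\sigma=\zeta\sigma$.

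Then $(S,\Res\sigma)$ is a pair of level $m$, and it has a B-birational self-map multiplying $\Res\sigma$ by $\pm\zeta$. The sign can be taken to be $+$ if $m$ is even, or if $f$ is birational and $S$ is a divisor.
\end{lem}

\begin{proof}
The first claim is adjunction. Let $m$ be even. By \cite[Theorem 10, Proposition 14]{Ko}, any two minimal centers over $o$ are related by a birational map compatible with the residues of $\sigma$.

Take a monomial valuation $v$ at the generic point of $S$ with $\bQ$-independent weights. Its residue field is $\bC(S)$, and $\Res\sigma$ depends only on $v$ and $\sigma$. The transform of $v$ by $\psi$ lies over $o$, and has log discrepancy zero and the same rational rank. So it is monomial at a minimal center $S'$ over $o$. Thus $\psi$ induces a birational map $S\dashrightarrow S'$ which multiplies residues by $\zeta$ (cf.~\cite[Lemma 4.7]{F1}). Compose it with Koll\'ar's map $S'\dashrightarrow S$. For odd $m$, apply this argument to $\sigma^2$.

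Finally, let $f$ be birational and $S$ a divisor. By the connectedness lemma, $S$ is the only lc center meeting $f^{-1}(o)$. So $\psi$ preserves $S$, and the residue along a divisor has no sign ambiguity.
\end{proof}

\section{Lattice Lemmas}\label{s2}

In this section we prove the sharp bound in the toric case. For a vector $x$, we write $x>0$ if all its coordinates are positive.

\begin{lem}\label{simplex}
Let $k\geq1$ and $\lambda\geq2$. Let $a_1\geq\dots\geq a_{k+1}>0$ be rational numbers with sum $1/\lambda$, and let $R$ be the least common denominator of the $\lambda a_i$. Put $q=\lambda R$ and
$$\mathcal L=\{j\lambda a-m\mid j\in\bZ,\ m\in\bZ^{k+1},\ \textstyle\sum m_i=j\}.$$
Assume that no nonzero $x\in\mathcal L$ satisfies $a+x>0$. Then $q\leq((k+1)\lambda)^{2^k}$. Moreover $q\leq N_k(\lambda)$ if $k=1$, if $k=2$ and $\lambda\geq3$, or if $\lambda$ is sufficiently large in terms of $k$.
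\end{lem}

\begin{proof}
Put $P_j=a_1\cdots a_j/\lambda$ and $t_j=a_{j+1}+\dots+a_{k+1}$, so that $P_0=t_0=1/\lambda$. We claim that
\begin{equation}\label{ps}
qP_k\leq1,\qquad t_j\geq P_j\quad(0\leq j\leq k-1).
\end{equation}
In the coordinates $x_1,\dots,x_k$ the lattice $\mathcal L$ has covolume $1/R$. If $qP_k>1$, Minkowski's theorem gives $0\neq x\in\mathcal L$ with $|x_i|<a_i$ for $i\leq k$. After a change of sign $x_{k+1}\geq0$, so $a+x>0$. This is excluded.

Next, the linear forms $l\lambda a_i-m_i$ $(i\leq j)$ and $m_1+\dots+m_j-l$ in the variables $l,m_1,\dots,m_j$ have determinant $\pm\lambda t_j$. If $t_j<P_j$, there is a nonzero integral solution of $|l\lambda a_i-m_i|<a_i$ and $|\sum m_i-l|<1$. Then $\sum m_i=l\neq0$, and we may assume $l>0$. Setting $m_i=0$ for $i>j$ gives an excluded vector $l\lambda a-m$. This proves (\ref{ps}).

Since $a_j\geq t_{j-1}/(k+1)$, we get
\begin{equation}\label{square}
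\frac{P_j}{k+1}\geq\Big(\frac{P_{j-1}}{k+1}\Big)^2,\qquad\text{hence}\qquad P_j\geq((k+1)\lambda)^{-2^j}.
\end{equation}
The first assertion follows. For the second, suppose that $q>N_k(\lambda)$.

If $a_k=a_{k+1}$, then $x_k-x_{k+1}$ is an integer for $x\in\mathcal L$. The body $\{|x_i|<a_i\ (i<k),\ |x_k-x_{k+1}|<1\}$ therefore contains no nonzero lattice point, by the same change of sign. Minkowski's theorem gives $q\leq2/P_{k-1}$. This is $2\lambda$ for $k=1$, at most $6\lambda^2$ for $k=2$, and at most $C\lambda^{2^{k-1}}$ in general, a contradiction. So $a_k>a_{k+1}$.

We show that $s_j:=t_j/t_{j-1}\leq1/3$ for $1\leq j\leq k-1$. We have $P_k\leq1/q<\lambda^{-2^k}$, so (\ref{square}) gives $c\lambda^{-2^j}\leq P_j\leq C\lambda^{-2^j}$ for all $j$. Thus $t_j\leq(k+1)P_{j+1}/P_j\leq C\lambda^{-2^j}$, while $t_{j-1}\geq c\lambda^{-2^{j-1}}$. This suffices for large $\lambda$. If $k=2$ and $s_1>1/3$, then $1/3<s_1\leq2/3$ and $P_2\geq a_1t_1/(2\lambda)\geq1/(9\lambda^3)$. So $q\leq9\lambda^3\leq N_2(\lambda)$ for $\lambda\geq3$, a contradiction.

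Now we prove by induction that
\begin{equation}\label{cube}
P_j^2t_j\geq u_{j+1}^{-3}\qquad(0\leq j\leq k-1).
\end{equation}
For $j=0$ this is an equality. Write $P,t,u,s$ for $P_{j-1},t_{j-1},u_j,s_j$. The inequality $t_j\geq P_j$ says that $s\geq P/(1+P)$. Since $s(1-s)^2$ increases on $[0,1/3]$,
$$P_j^2t_j=P^2t^3s(1-s)^2\geq\Big(\frac{Pt}{1+P}\Big)^3 .$$
If $P\geq1/u$, then $Pt/(1+P)\geq P^2/(1+P)\geq1/u_{j+1}$. If $P<1/u$, then $Pt\geq u^{-3}/P>u^{-2}$, and again $Pt/(1+P)\geq1/u_{j+1}$. This proves (\ref{cube}).

Finally let $P=P_{k-1}$, $t=t_{k-1}$ and $u=u_k$. The numbers $qa_k>qa_{k+1}$ are integers, so (\ref{ps}) gives
$$qt\leq2qa_k-1\leq2/P-1 .$$
If $P\geq1/u$, then $t\geq1/u$ and $q\leq u(2u-1)$. If $P<1/u$, then (\ref{cube}) gives $q\leq u^3P(2-P)\leq u(2u-1)$. Both cases contradict our assumption.
\end{proof}

\begin{lem}\label{polytope}
Let $M$ be a lattice of rank $d$, and $Q\subset M_\bR$ a $d$-dimensional polytope with vertices in $M$. Let $p\in M_\bQ$ be an interior point of $Q$, of order $r$ modulo $M$. Assume that $p$ is the only interior point of $Q$ in $p+\lambda(M+\bZ p)$. Then $\lambda r\leq((d+1)\lambda)^{2^d}$. Moreover $\lambda r\leq N_d(\lambda)$ if $d\leq1$, if $d=2$ and $\lambda\geq3$, or if $\lambda$ is sufficiently large in terms of $d$.
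\end{lem}

\begin{proof}
We may assume $d\geq1$. Write $p=\sum_{i=1}^{k+1}\lambda a_iv_i$ as a convex combination, with positive coefficients, of affinely independent vertices of $Q$. Then $r$ divides $R$. For $x\in\mathcal L$ we have $\sum x_iv_i\in M+\bZ p$. If $a+x>0$, then $p+\lambda\sum x_iv_i$ lies in the relative interior of the simplex spanned by the $v_i$, hence in the interior of $Q$. So $x=0$, and Lemma (\ref{simplex}) applies.
\end{proof}

\begin{defn}
Let $(Y,\theta)$ be a pair of level $\lambda$ and $\gamma$ a B-birational self-map. We say that $\gamma$ is \emph{of toric type} if $Y$ is birational to a torus, with character lattice $M_Y$ and invariant top form $\Omega$, in such a way that:
\begin{itemize}
\item $\gamma$ is a translation of finite order;
\item $\theta=\Omega^\lambda/F$ for a Laurent polynomial $F$;
\item the origin is an interior point of the Newton polytope of $F$, and is the only one lying in $\lambda M_Y$.
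\end{itemize}
\end{defn}

\begin{cor}\label{toricbound}
If $\gamma$ is of toric type and $\dim Y=d$, the conclusions of Lemma \textup{(\ref{polytope})} hold for $r=r(\gamma)$.
\end{cor}

\begin{proof}
Let $M\subset M_Y$ be the lattice of $\gamma$-invariant characters. Since $F$ is semi-invariant, its exponents lie in one coset $-p+M$, and $p$ has order $r(\gamma)$ modulo $M$. Take for $Q$ the Newton polytope translated by $p$.
\end{proof}

\begin{rem}\label{toricrem}
If $Y$ is a toric variety and $\gamma$ is a torsion element of its torus, then $\gamma$ is of toric type. Indeed, $F$ is a Laurent polynomial because $B\geq0$. For a toric divisorial valuation $w$, the minimum of $w$ on the Newton polytope is $-\lambda a_\theta(w)<0$, so the origin is interior. If $\lambda x$ is interior, then $\langle x,w\rangle>-a_\theta(w)\geq-1$ for each toric divisor $w$ of $Y$. So the character $\chi^x$ is regular on $Y$, and $x=0$.
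\end{rem}

\section{Finiteness and Boundedness}\label{s3}

In this section $(Y,\theta)$ is a pair of level $\lambda$ and dimension $d$, and $\gamma$ is B-birational. Constants depend only on $d$.

\begin{lem}\label{model}
After replacing $Y$ by a birational model on which $\theta$ again defines a pair of level $\lambda$, there is a contraction $f:Y\to Z$ with the following properties. We have $B=f^*B'$ with $B'\geq0$ ample, and $\gamma$ induces an automorphism of $Z$ of finite order. If $\dim Z=d$, we may take $Y=Z$.
\end{lem}

\begin{proof}
Let $(Y_0,B_0)$ be a $\bQ$-factorial terminal crepant model \cite{BCHM}. Its prime divisors are exactly those with $a_\theta\leq1$. So $\gamma$ is an isomorphism in codimension one on $Y_0$ and preserves $B_0$. Let $Y$ be a good minimal model of $(Y_0,(1+\varepsilon)B_0)$ for small $\varepsilon>0$, and let $f$ be the contraction defined by $K_Y+(1+\varepsilon)B\sim_\bQ\varepsilon B$.

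Two minimal models of one pair are crepant to each other, so $\gamma$ is crepant for $(Y,(1+\varepsilon)B)$. By finiteness of log pluricanonical representations \cite[Theorem 1.1]{FG}, it acts on $Z$ with finite order.
\end{proof}

We fix this model. Put $e=\dim Z$, and let $\Gamma$ be the group generated by $\gamma$ on $Z$.

The generic fiber of $f$ is klt with $K\sim_\bQ0$. By Theorem (\ref{recent}) (2), there is an even integer $b$, depending only on $d$, such that this fiber has a nowhere vanishing $b$-canonical form $\eta$ fixed by $\gamma^{|\Gamma|}$. By Hilbert's Theorem 90 we may choose $\eta$ with $\gamma^*\eta=\eta$. If $e=d$, take $\eta=1$. For a rational top form $\kappa$ on $Z$ we have
\begin{equation}\label{factor}
\theta^b=h\cdot(\eta\wedge\kappa^b)^\lambda\quad\text{with }h\in\bC(Z),\qquad\text{and so}\qquad r(\gamma)\leq b|\Gamma| .
\end{equation}

Let $\sigma$ be $\theta$ or $\eta\wedge\kappa^b$. For a prime divisor $D$ over $Z$, let $t_\sigma(D)$ be the minimum of $a_\sigma(E)/m_E$, where $E$ runs over the prime divisors over $Y$ with $\ord_E|_{\bC(Z)}=m_E\ord_D$ and $m_E\geq1$. The number
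$$w(D)=t_{\eta\wedge\kappa^b}(D)-a_\kappa(D)$$
is independent of $\kappa$ and is $\Gamma$-invariant. On a birational model $Z'$ of $Z$ put
$$B_{Z'}=\sum(1-t_\theta(D))D,\qquad \mathsf M_{Z'}=\sum w(D)D .$$
By (\ref{factor}), with $K_{Z'}=\dv\kappa$,
\begin{equation}\label{cbf}
K_{Z'}+B_{Z'}+\mathsf M_{Z'}=-\tfrac1{b\lambda}\dv h .
\end{equation}
This is the canonical bundle formula. By \cite[Theorem 2.7]{A1}, the b-divisor $\mathsf M$ descends to a nef $\bQ$-divisor on some resolution. Also $B_Z\geq B'$.

\begin{lem}\label{weight}
There is a multiple $L$ of $b$, depending only on $d$, such that $Lw(D)/\iota\in\bZ$ for every prime divisor $D$ over $Z$. Here $\iota$ is the order of the inertia group of $D$ in $\Gamma$.
\end{lem}

\begin{proof}
We may assume $e<d$, since otherwise $w=0$. Choose a power $\psi$ of $\gamma$ generating the inertia group, and a uniformizer $t$ at $D$, such that $\psi^*t=\exp(2\pi i/\iota)t$. Choose $\psi$-invariant functions $z_2,\dots,z_e$ whose residues form a transcendence basis of $\bC(D)$. Extend scalars to the algebraic closure of $\bC(z_2,\dots,z_e)$, which is isomorphic to $\bC$. Then the base becomes a curve, $D$ becomes a point fixed by $\psi$, and the invariant form $\eta\wedge(\dlog t)^b$ has $t$-value $w:=w(D)$ there.

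Make a base change $t=\tau^N$ with $Nw\in\bZ$, and let $o$ be the point $\tau=0$. Lift $\psi$ by $\tau\mapsto\exp(2\pi i/N\iota)\tau$. The form $\sigma=\tau^{-bNw}\eta\wedge(\dlog t)^b$ satisfies
$$t_\sigma(o)=0,\qquad \psi^*\sigma=\exp(-2\pi i\,bw/\iota)\,\sigma .$$

Shrink the curve around $o$ and take a log resolution of the family. As boundary take the reduced fiber over $o$ plus the positive horizontal part of $-\frac1b\dv\sigma$. This pair is dlt, and becomes klt on subtracting a small multiple of the fiber. Its general fiber has a good minimal model. So it has a dlt good minimal model $(V,\Delta)$ over the curve \cite[Theorem 2.12]{HX}. The divisor $\dv\sigma+b\Delta$ is effective, vertical and relatively nef, hence a multiple of the fiber. It is zero because $t_\sigma(o)=0$.

By Lemma (\ref{source}), $\exp(-2\pi i\,bw/\iota)$ is the character of a B-birational map of a pair of level $b$ and dimension at most $d$. Now apply Theorem (\ref{recent}) (2).
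\end{proof}

\begin{prop}\label{poly}
We have $r(\gamma)\leq C\lambda^{2^e-1}$. In particular $r(\gamma)\leq C\lambda^{2^d-1}$.
\end{prop}

\begin{proof}
By (\ref{factor}) it is enough to bound $|\Gamma|$, and we may assume $e\geq1$. By Lemma (\ref{weight}) and (\ref{cbf}), all $t_\theta(D)$ lie in $\frac1{L\lambda}\bZ_{>0}$.

Since $K_Y\sim_\bQ-f^*B'$, the variety $Z$ is of Fano type by \cite[Theorem 0.2]{A2}. Let $Z_0$ be a small $\bQ$-factorialization. A $(-K_{Z_0})$-MMP ends with a weak Fano variety $Z_1$. As $B_{Z_1}\geq0$ and $\mathsf M$ is b-nef, (\ref{cbf}) and the negativity lemma show that $Z_1$ is $\frac1{L\lambda}$-lc. Theorem (\ref{recent}) (1) gives
$$\vol(-K_{Z_0})\leq C\lambda^{2^e-e-1}.$$

Take a $\Gamma$-equivariant log resolution $\tilde Z$ of $(Z,B_Z)$ on which $\mathsf M$ descends. Let $\tilde\Sigma$ be the reduced divisor formed by the exceptional divisors and the strict transform of $B_Z$. Then
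$$G:=K_{\tilde Z}+\tilde\Sigma+\mathsf M_{\tilde Z}\sim_\bQ\sum_{D\subset\tilde\Sigma}t_\theta(D)D .$$
The support of the right side contains that of the pull-back of $B'$, so $G$ is big. The right side pushes forward to a divisor on $Z_0$ which is at most $L\lambda B_{Z_0}$. Since $-K_{Z_0}-B_{Z_0}\sim_\bQ\mathsf M_{Z_0}$ is pseudo-effective,
$$\vol(G)\leq(L\lambda)^e\vol(-K_{Z_0})\leq C\lambda^{2^e-1}.$$

On the other hand, $G$ is the pull-back of $K_{\bar Z}+\bar\Sigma+\bar{\mathsf M}$ on $\bar Z=\tilde Z/\Gamma$, where $(\bar Z,\bar\Sigma)$ is lc with standard coefficients and $\bar{\mathsf M}$ is nef. On any resolution of $\bar Z$, the pull-back of $\bar{\mathsf M}$ has coefficients of the form $w(D)/\iota$. So $L\bar{\mathsf M}$ becomes Cartier there, by Lemma (\ref{weight}). Theorem (\ref{older}) (1) now gives $\vol(G)\geq c|\Gamma|$.
\end{proof}

For curves and surfaces we can treat every $\lambda$ directly.

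\begin{prop}\label{low}
If $d\leq2$, then $\lambda r(\gamma)\leq N_d(\lambda)$ for all $\lambda\geq2$.
\end{prop}

\begin{proof}
The case $d=0$ is trivial. Let $d=1$. On an elliptic curve, $r(\gamma)$ is the order of $\xi^\lambda$ with $\xi^4=1$ or $\xi^6=1$, so it is at most $2\lambda-1$. On $\bP^1$ the map $\gamma$ has finite order, and Remark (\ref{toricrem}) and Corollary (\ref{toricbound}) apply.

Let $d=2$. An automorphism of a K3 or Abelian surface multiplies the $2$-form by a root of unity $\xi$ whose order $m$ satisfies $\varphi(m)\leq20$, where $\varphi$ is Euler's function \cite[Section 3]{F2}. So $\xi$ has order at most $66$, and $\xi^2$ has order at most $33$. If $\lambda=2$, adjoining $\sqrt\theta$ gives such a surface up to birational equivalence, and $\gamma$ lifts to it. Hence $r(\gamma)\leq33$. From now on $\lambda\geq3$. We must show that
$$r(\gamma)\leq(\lambda+1)(2\lambda^2+2\lambda-1),$$
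a number which is at least $92$ and at least $12\lambda$.

\emph{Case $e=0$.} The index one cover of $Y$ gives $r(\gamma)\leq66$.

\emph{Case $e=1$.} Pass to the relatively minimal elliptic surface over $Z=\bP^1$. Write its fibers as $m_pF_p$ with $F_p$ primitive. The crepant boundary is $\sum b_pF_p$ with $b_p\in\frac1\lambda\bZ_{\geq0}$, and Kodaira's formula reads
$$\chi(\mathcal O)+\sum_p\Big(1-\frac{1-b_p}{m_p}\Big)=2,\qquad\chi(\mathcal O)\in\{0,1\}.$$
So at most $2\lambda$ points have $b_p>0$ or $m_p>1$, and at most $12$ points have $F_p$ singular. These two $\Gamma$-invariant sets contain at least three points in all. Otherwise the $j$-invariant would be constant, and $B_Z$ would have degree $2$, at most two components, and coefficients less than $1$. A nontrivial $\Gamma$ acts freely off two points, so $|\Gamma|\leq\max\{2\lambda,12\}$. As $r(\gamma^{|\Gamma|})\leq6$, we get $r(\gamma)\leq\max\{12\lambda,72\}$.

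\emph{Case $e=2$.} Run the $\Gamma$-MMP on the minimal resolution of $Y$. The boundary stays effective. So we may assume that $Y$ is a smooth del Pezzo surface of invariant Picard number one, or a conic bundle of invariant Picard number two.

If $Y$ is $\bP^2$, or a $\bP^1$-bundle whose ruling is preserved, then $\gamma$ lies in a maximal torus and Corollary (\ref{toricbound}) applies. On a del Pezzo surface of degree at most $5$, an automorphism has order at most $30$ \cite{DI}.

Let $Y$ be a conic bundle with $k\geq1$ singular fibers. The stabilizer of each of them exchanges its two components. Let $\Gamma_0$ be the kernel of the action on the base. Suppose first that some singular fiber has stabilizer $\Gamma_0$. If $|\Gamma_0|>2$, the two fixed points of $\Gamma_0$ on the generic fiber have different tangent characters. They then give pointwise fixed sections, and no exchange is possible. So $|\Gamma_0|=2$ and $|\Gamma|\leq2k$. To bound $k$, write $B=\sum b_iD_i$. We have $B\cdot D_i\geq0$ unless $D_i$ is horizontal with $D_i^2<0$. In that case $(K_Y+D_i)\cdot D_i\leq(1-b_i)D_i^2<0$. So $D_i$ is smooth and rational, $D_i^2\geq-2\lambda$, and $B\cdot D_i=D_i^2+2\geq2-2\lambda$. The horizontal $b_i$ have sum at most $2$, hence $8-k=B^2\geq4-4\lambda$. Thus $|\Gamma|\leq8\lambda+8$, which suffices.

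Otherwise every singular fiber lies over one of the two fixed points of the base. Then $k\leq2$ and $\gamma$ exchanges the components of each singular fiber. For any section $D$ we get $D\neq\gamma D$ and $(D-\gamma D)^2=-k$. It follows that $k=2$ and $D^2\geq-1$. So $Y$ is the del Pezzo surface of degree $6$.

It remains to treat this surface, and $\bP^1\times\bP^1$ with $\gamma$ exchanging the factors. In both cases $\gamma$ normalizes a maximal torus and acts nontrivially on its characters. If it acts by a rotation, then $|\Gamma|\leq6$. If it acts by a reflection, then $\gamma^2$ lies in the one-parameter subgroup given by a primitive fixed vector $w$. Each of $\pm w$ is a ray of the fan or a sum of two adjacent rays, so $a_\theta(\pm w)\leq2$. The Newton polygon of $\Omega^\lambda/\theta$ therefore has positive width at most $4\lambda$ in the direction $w$. By semi-invariance, the order of $\gamma^2$ divides this width. So $|\Gamma|\leq8\lambda$.
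\end{proof}

\section{Characters of Large Order}\label{s4}

\begin{prop}\label{toric}
Fix $d\geq2$ and $\delta>0$, and let $\lambda$ be sufficiently large. Let $\gamma$ be a B-birational self-map of a $d$-dimensional pair of level $\lambda$ with $r(\gamma)\geq\delta\lambda^{2^d-1}$. Then $\gamma$ is of toric type.
\end{prop}

\begin{proof}
It is enough to show that any sequence of such maps with $\lambda\to\infty$ has a member of toric type. We omit the sequence index and pass to subsequences freely. Constants, and objects called \emph{fixed}, are the same for all members. Put $r=r(\gamma)$.

\medskip
\emph{Step 1. A bounded model of the quotient.}
By Proposition (\ref{poly}) we have $e=d$. So we may assume that $H=\lambda B\sim-\lambda K_Y$ is ample and that $\Gamma=\langle\gamma\rangle$ is a finite group of automorphisms of $Y$. Let $\pi:Y\to X=Y/\Gamma$ be the quotient, and write $H=\pi^*H_X$. Since $Y$ is $\frac1\lambda$-lc, Theorem (\ref{recent}) (1) gives
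$$H_X^d=H^d/|\Gamma|\leq C\lambda^{2^d-1}/r\leq C .$$

Consider the pair $(\bar Z,\bar\Sigma)$ from the proof of Proposition (\ref{poly}). Now $\mathsf M=0$ and $\bar Z\to X$ is birational. The support of $\bar\Sigma$ contains the exceptional divisors, the branch divisors of $\pi$, and the image of $B$. The divisor $K_{\bar Z}+\bar\Sigma$ is big. Its push-forward to $X$ is at most $H_X$ up to $\bQ$-linear equivalence, because $K_Y+\Supp B\sim_\bQ\Supp B-B\leq H$. So its volume is bounded.

By Theorem (\ref{older}) (2), $X$ is birational to a fiber $W$ of a fixed projective log smooth family $(W,\Sigma=\sum\Sigma_i)$, with the following property. Every prime divisor of $U=W\setminus\Sigma$ is a divisor on $X$, is not a branch divisor of $\pi$, and is not in the image of $B$.

By Noetherian induction we may assume that the base of the family is irreducible, and that each proper closed subset contains only finitely many of our parameter points. Any construction on the geometric generic fiber then applies uniformly to almost all our $W$, after a generically finite base change. In particular we may label the $\Sigma_i$ uniformly. Fix a relatively very ample divisor $A$.

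We compare $A$ and $H_X$ on a common resolution. Let $J$ be the moving part of the birational system in Theorem (\ref{older}) (1), with $m$ fixed. Then $J^d\geq1$ and $mH_X-J$ is pseudo-effective. The sections defining $J$ are logarithmic $m$-canonical forms on $(W,\Sigma)$, so $J\cdot A^{d-1}\leq C$. The Khovanskii--Teissier inequalities give $A\cdot J^{d-1}\leq C$. By Siu's inequality $CJ-A$ is big. Hence $H_X-cA$ is pseudo-effective.

For a divisor $D$ on $Y$ put $\deg D=D\cdot H^{d-1}/|\Gamma|$. For $\psi\in\bC(X)$, we have $\deg(\psi)_\infty=J_\psi\cdot H_X^{d-1}$, where $J_\psi$ is the free part of the pencil of $\psi$ on a resolution. Since $J_\psi\cdot H_X^{d-1}\geq cJ_\psi\cdot A^{d-1}$,
\begin{equation}\label{lower}
\deg(\psi)_\infty\geq c\qquad\text{for every nonconstant }\psi\in\bC(X).
\end{equation}
A $\Gamma$-semi-invariant function $h$ on $Y$ has a $\bQ$-divisor $\dv_Wh$ on $W$, defined through a power of $h$. If $\dv_Wh=\sum x_i\Sigma_i$, then
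\begin{equation}\label{upper}
\deg(h)_\infty\leq C\|x\|\,A\cdot H_X^{d-1}\leq C\|x\|\,H_X^d\leq C\|x\| .
\end{equation}

\medskip
\emph{Step 2. A lattice of units.}
Identify divisors supported on $\Sigma$ with their coefficient vectors, and let $\Lambda$ be the lattice of principal ones. Since $Y$ is a klt Fano variety, $W$ is rationally connected. So $\operatorname{Pic}W=H^2(W,\bZ)$, and $\Lambda$ is fixed.

The form $\theta^r$ descends to $X$. Put $a_i=a_{\theta^r}(\Sigma_i)>0$. Then $K_W+\Sigma\sim_\bQ\sum a_i\Sigma_i$. Hence there are a fixed integer $c_0\geq1$ and a fixed integral vector $\beta$ with $c_0(K_W+\Sigma)\sim\sum\beta_i\Sigma_i$. Put
$$y=\lambda(c_0a-\beta)\in\Lambda_\bQ,\qquad\Lambda'=\Lambda+\bZ y .$$
Write $\theta=g\kappa^\lambda$, with $\kappa$ a rational top form on $W$. Then $g$ is semi-invariant with a character of order $r$, and $y-c_0\dv_Wg$ is principal on $W$. So every $x\in\Lambda'$ is the divisor of a semi-invariant function $h_x$ on $Y$, and the order of $y$ modulo $\Lambda$ is at least $r/c_0$. Moreover,
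\begin{equation}\label{empty}
x\in\Lambda',\quad a+x>0\quad\Longrightarrow\quad x=0 .
\end{equation}
Indeed, if $a+x>0$, then a power of $\theta h_x^\lambda$ defines a log smooth sub-klt pair on $W$. So $a_\theta(E)+\ord_Eh_x>0$ for every prime divisor $E\subset Y$. As $a_\theta(E)\leq1$, the function $h_x$ is regular on $Y$, hence constant.

By a diagonal argument, we may assume that each $\xi\in\Lambda^\vee$ lies in $\Lambda'^\vee$ either for almost all members of the sequence or for only finitely many. The $\xi$ of the first kind form a finitely generated group $\Xi$, and $\Xi\subset\Lambda'^\vee$ eventually. Put
$$V=\Xi^\perp\subset\Lambda_\bR,\qquad M=V\cap\Lambda,\qquad k=\dim V .$$
If $c_1$ is the index of $\Xi$ in its saturation, then $c_1y\in V+\Lambda$.

The dual of the lattice $V\cap\Lambda'$ is the image of $\Lambda'^\vee$ in $V^\vee$. The length of its shortest nonzero vector tends to infinity. Otherwise, after adjusting by $\Xi$, a fixed $\xi\notin\Xi$ would lie in $\Lambda'^\vee$ infinitely often. By Mahler's transference theorem, $V\cap\Lambda'$ contains $k$ linearly independent vectors whose lengths tend to zero.

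Let $h_1,\dots,h_k$ be the corresponding functions. Let $\partial$ be the reduced divisor of all their zeros and poles on $Y$. By (\ref{upper}),
\begin{equation}\label{small}
\deg\partial\to0 .
\end{equation}

\medskip
\emph{Step 3. The $h_i$ are algebraically independent, and $k=d$.}
On a small $\bQ$-factorialization of $Y$, let $\mathcal F$ be the saturated subsheaf of the reflexive cotangent sheaf spanned by the $\dlog h_i$. Let $l$ be its rank. By Theorem (\ref{older}) (3), $\deg\det\mathcal F\leq0$.

A nonzero wedge product of $l$ of the forms $\dlog h_i$ is a section of $\det\mathcal F(\partial)$. Its zero divisor therefore has degree at most $\deg\partial$. The ratio of two such products is $\Gamma$-invariant, so it is constant by (\ref{lower}) and (\ref{small}). By Cramer's rule the $\dlog h_i$ span a $\bC$-vector space of dimension $l$. Their residues along $\Sigma$ are linearly independent, so $l=k$. Thus the $h_i$ are algebraically independent and $k\leq d$.

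Write $c_1y=y'+\ell$ with $y'\in V\cap\Lambda'$ and $\ell\in\Lambda$. With $\lambda'=c_0c_1\lambda$ we have $\lambda'a=z+y'$ for an integral vector $z$. The polyhedron $Q=\{x\in V\mid z+x\geq0\}$ is bounded, because a nonzero element of $\Lambda_\bR$ has a negative coordinate. Its vertices lie in $\frac1{c_2}M$ for a fixed integer $c_2$. By (\ref{empty}), $y'$ is its only interior point in $y'+\lambda'(M+\bZ y')$.

Apply Lemma (\ref{polytope}) to $c_2Q$, $c_2y'$ and $c_2\lambda'$. The order of $c_2y'$ modulo $M$ is at least $r/(c_0c_1c_2)$. So $r\leq C\lambda^{2^k-1}$, and our hypothesis forces $k=d$.

\medskip
\emph{Step 4. The units identify $X$ birationally with a torus.}
Choose units on $U$ representing a basis of $M$. They define a dominant, generically finite morphism $U\to T=\operatorname{Spec}\bC[M]$, in a fixed family. The pull-back $\Omega$ of the invariant top form is a constant multiple of $\dlog h_1\wedge\dots\wedge\dlog h_d$. So
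$$R:=\dv_Y\Omega+\partial\geq0,\qquad\deg R=\deg K_Y+\deg\partial\leq\deg\partial\to0 .$$
Call a prime divisor $E\subset Y$ \emph{ordinary} if it is not a component of $\partial+R$. The map $Y\dashrightarrow T$ is \'etale at the generic point of an ordinary divisor. If $E\subset\partial$, then $a_\Omega(E)=\ord_ER$. If $E\not\subset\partial$, then $a_\Omega(E)=1+\ord_ER$. Hence
\begin{equation}\label{ordinary}
a_\Omega(E)\leq2\ord_ER\qquad\text{if $E$ is not ordinary.}
\end{equation}

Let $T'$ be the normalization of $T$ in $\bC(X)$. Suppose that $T'\to T$ is not \'etale. Apply Theorem (\ref{older}) (4) to the geometric generic fiber. We obtain a fixed $m$ and, for each member, a nonconstant $\psi\in\bC(X)$ such that $\psi\Omega^m$ is a logarithmic $m$-canonical form on $T'$. Then $\ord_E\psi\geq-ma_\Omega(E)$ for every $E$, and $\ord_E\psi\geq0$ for ordinary $E$. So $(\psi)_\infty\leq2mR$, which contradicts (\ref{lower}).

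Thus $T'$ is a torus \'etale over $T$. Its characters are units on $U$ with divisors in $V\cap\Lambda=M$. Hence $T'=T$, that is, $U\to T$ is birational.

\medskip
\emph{Step 5. Every divisor of $T$ appears on $X$.}
For a Laurent polynomial $p$ and a divisor $E\subset Y$, let $\nu_E(p)$ be the least order along $E$ of a monomial of $p$. Put
$$\varepsilon_E(p)=\ord_Ep-\nu_E(p)\geq0 .$$
Both functions are additive on products.

Let $\mathcal D$ be the finite set of prime divisors of $T$ that do not come from divisors of $U$. It varies in a fixed family. Let $p_D\in\bC[M]$ be an equation of $D\in\mathcal D$. Take a smooth toric compactification whose fan refines the normal fan of the Newton polytope of $p_D$. There the closure $\bar D$ contains no orbit, and $\varepsilon_E(p_D)=\ord_E\bar D$. The toric boundary plus a fixed small multiple of $\bar D$ is log canonical. Therefore
\begin{equation}\label{excess}
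\varepsilon_E(p_D)\leq Ca_\Omega(E)\qquad\text{for all }E .
\end{equation}

Let $D_Y$ be the sum of the ordinary divisors of $Y$ lying over $D$. Let $\psi=\chi^v/p_D$, where $\chi^v$ is a monomial of $p_D$. Its pole order along $E$ is at most $\varepsilon_E(p_D)$. By (\ref{ordinary}) and (\ref{excess}), $(\psi)_\infty\leq CR+D_Y$. So (\ref{lower}) gives, eventually,
\begin{equation}\label{degD}
\deg D_Y\geq c .
\end{equation}
In particular $D_Y\neq0$. So $D$ is a divisor on $X$ and is not a branch divisor of $\pi$. The same is true of the other prime divisors of $T$, by the choice of $U$.

\medskip
\emph{Step 6. Conclusion.}
By purity of the branch locus, the normalization $T_Y$ of $T$ in $\bC(Y)$ is \'etale over $T$. So it is a torus, on which $\Gamma$ acts by translations. Let $M_Y$ be its character lattice.

Every prime divisor of $T_Y$ is a divisor on $Y$. Since $H\geq0$, the function $F=\Omega^\lambda/\theta$ is a Laurent polynomial. Up to a monomial and a constant it equals $\prod_{D\in\mathcal D}p_D^{\,j_D}$, where $j_D$ is the multiplicity of $D_Y$ in $H$. From $j_D\deg D_Y\leq\deg H\leq C$ and (\ref{degD}), the $j_D$ are bounded. So (\ref{excess}) gives $\varepsilon_E(F)\leq\lambda a_\Omega(E)$ once $\lambda$ is large. For every prime divisor $E\subset Y$ we obtain
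$$1\geq a_\theta(E)=a_\Omega(E)-\frac{\nu_E(F)+\varepsilon_E(F)}\lambda\geq-\frac{\nu_E(F)}\lambda .$$

The origin is interior to the Newton polytope of $F$, because $a_\theta$ is positive on toric valuations. Let $x\in M_Y$ be such that $\lambda x$ is interior. For each $E$, either $\ord_E$ vanishes on all characters, or $\ord_E\chi^x>\nu_E(F)/\lambda\geq-1$. In both cases $\ord_E\chi^x\geq0$. So $\chi^x$ is regular on $Y$, and $x=0$. Hence $\gamma$ is of toric type.
\end{proof}

\begin{thm}\label{rep}
For each $d\geq0$ there are constants $C$ and $\lambda_d$, with $\lambda_d=2$ for $d\leq2$, such that the following holds. Every B-birational self-map $\gamma$ of a $d$-dimensional pair of level $\lambda\geq2$ satisfies $\lambda r(\gamma)\leq C\lambda^{2^d}$. If $\lambda\geq\lambda_d$, then $\lambda r(\gamma)\leq N_d(\lambda)$.
\end{thm}

\begin{proof}
The first claim is Proposition (\ref{poly}). For $d\leq2$ the second is Proposition (\ref{low}). Let $d\geq3$ and $\lambda r(\gamma)>N_d(\lambda)\geq\lambda^{2^d}$, with $\lambda$ large. Then $\gamma$ is of toric type by Proposition (\ref{toric}) with $\delta=1$. This contradicts Corollary (\ref{toricbound}).
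\end{proof}

\section{Indices of lc pairs with hyperstandard coefficients}\label{s5}

We now pass from characters to indices.

\begin{proof}[Proof of Theorem \textup{(\ref{B})}]
Let $r$ be the least positive integer such that $r\lambda(K_X+\Delta)$ is Cartier at $P$. Then $I$ divides $\lambda r$. After shrinking $X$, there is an $r\lambda$-canonical form $\Theta$ with divisor $-r\lambda\Delta$. Let $Y\to X$ be the normalized cyclic cover obtained by adjoining $\theta=\Theta^{1/r}$. By minimality of $r$, it has degree $r$ and a single point $Q$ over $P$. A generator of the Galois group fixes $Q$ and multiplies $\theta$ by a primitive $r$-th root of unity $\zeta$.

Over a component of $\Delta$ with coefficient $1-j/(\lambda m)$, the ramification index is $m/\gcd(j,m)$. So the crepant boundary $-\frac1\lambda\dv\theta$ has there the coefficient $1-j/(\lambda\gcd(j,m))\geq0$. There is no other ramification in codimension one. Thus $(Y,-\frac1\lambda\dv\theta)$ is an lc pair, with lc center $Q$ and coregularity $\mu$.

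Apply Lemma (\ref{source}) to a dlt model over $Y$. We get a pair of level $\lambda$ and dimension $\mu$, with a B-birational self-map $\gamma$ of character $\pm\zeta$. Hence $r\leq2r(\gamma)$, and $r=r(\gamma)$ if $\lambda$ is even or $\mu=n-1$. Now (1) and (2) follow from Theorem (\ref{rep}). Statement (3) is proved in Examples (\ref{ex1}) and (\ref{ex2}).
\end{proof}

\begin{proof}[Proof of Theorem \textup{(\ref{A})}]
Let $\lambda\geq\max_{\mu<n}\lambda_\mu$. If $\mu=n-1$, then $I\leq N_{n-1}(\lambda)$ by Theorem (\ref{B}) (2). If $\mu\leq n-2$, then $I\leq2N_\mu(\lambda)\leq N_{n-1}(\lambda)$. Equality is attained by Theorem (\ref{B}) (3).
\end{proof}

The next corollary corresponds to the last assertion of \cite[Theorem 0.1]{F2}, where the bound is $N_1(2)=6$.

\begin{cor}
In Theorem \textup{(\ref{A})}, assume that $\lambda$ is even, and consider only the pairs having a further lc center which contains $P$ properly. Then the largest index is $N_{n-2}(\lambda)$.
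\end{cor}

\begin{proof}
By the last paragraph of the proof of Lemma (\ref{source}), we have $\mu\leq n-2$. Apply Theorem (\ref{B}) (2). Example (\ref{ex2}) gives equality.
\end{proof}

\begin{cor}\label{global}
Let $d\geq1$. Assume that $d\leq2$, or that $\lambda$ is sufficiently large in terms of $d$. Among the $d$-dimensional projective lc pairs $(X,\Delta)$ with coefficients in $\Phi_\lambda$ and $K_X+\Delta\sim_\bQ0$, the largest global index is $N_d(\lambda)$. It is attained by a klt pair.
\end{cor}

\begin{proof}
Take the cyclic cover as above, with $r$ the least positive integer such that $r\lambda(K_X+\Delta)\sim0$. If the pair is klt, apply Theorem (\ref{rep}) to a generator of the Galois group. Otherwise, Lemma (\ref{source}) with $T$ a point gives $\lambda r\leq2N_{d-1}(\lambda)\leq N_d(\lambda)$. For equality see Example (\ref{ex3}).
\end{proof}

\section{Examples}\label{s6}

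The examples below exist for every $\lambda\geq2$.

\begin{exmp}\label{ex1}
Let $d\geq1$ and $u=u_d$. By induction,
$$u=\lambda\prod_{i<d}(u_i+1),\qquad\sum_{i<d}\frac1{u_i+1}=\frac1\lambda-\frac1u .$$
On $\bC^{d+1}$ put
$$F=\sum_{i<d}x_i^{u_i+1}+x_d^{2u-1}x_{d+1}+x_{d+1}^{2u},\qquad\theta=\frac{(dx_1\wedge\dots\wedge dx_{d+1})^\lambda}F .$$
Give $x_i$ the weight $w_i=2u/(u_i+1)$ for $i<d$, and put $w_d=w_{d+1}=1$. Then $F$ is homogeneous of degree $2u$ and has an isolated critical point, and $\sum w_i=2u/\lambda$. So $\theta$ is invariant under the weighted $\bC^*$-action. The pair $(\bC^{d+1},\frac1\lambda\dv F)$ is klt away from the origin. Its weighted blow-up is a plt model, whose exceptional divisor has log discrepancy zero. Thus the origin is an lc center and $\mu=d$.

Let $G$ be the product of the groups of roots of unity of orders $u_1+1,\dots,u_{d-1}+1$ and $2u-1$. These orders are pairwise coprime and prime to $\lambda$. So $G$ is cyclic of order $N_d(\lambda)/\lambda$. Let an element $\xi$ of the $i$-th factor $(1\leq i\leq d)$ act by $x_i\mapsto\xi x_i$, followed by the weighted action of $\xi\in\bC^*$. It multiplies $\theta$ by $\xi^\lambda$, so $G$ acts on $\theta$ by a faithful character. An element of prime order lies in one factor and moves both $x_d$ and $x_{d+1}$. Hence $G$ acts freely in codimension one.

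Let $(P\in X,\Delta)$ be the quotient of $(0\in\bC^{d+1},\frac1\lambda\dv F)$. Every coefficient of $\Delta$ is $1/\lambda$. The divisor $m(K_X+\Delta)$ is Cartier at $P$ if and only if $\lambda$ divides $m$ and $\theta^{m/\lambda}$ is invariant. So the index is $\lambda|G|=N_d(\lambda)$.
\end{exmp}

\begin{exmp}\label{ex2}
For $\mu=0$, take $\bC^2$ with $\lambda+1$ distinct lines through the origin. Give one line the coefficient $1$ and the others the coefficient $1/\lambda$. The origin is an lc center, and the index is $\lambda=N_0(\lambda)$.

Taking the product of a pair with $(\bC,[0])$ raises the dimension by one and changes neither the index nor $\mu$. It also creates an lc center containing the base point properly. Together with Example (\ref{ex1}), this proves Theorem (\ref{B}) (3).
\end{exmp}

\begin{exmp}\label{ex3}
The exceptional divisor in Example (\ref{ex1}) is $\bP(w_1,\dots,w_{d+1})$, with boundary $\frac1\lambda\{F=0\}$. It is a pair of level $\lambda$, and $G$ acts on $\Res\theta$ by a faithful character. So the bound $N_d(\lambda)$ in Theorem (\ref{rep}) is attained.

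The quotient by $G$ is a klt pair of dimension $d$ with coefficients in $\Phi_\lambda$. A component of $\{F=0\}$ meeting the torus is unramified, so the coefficient $1/\lambda$ occurs in the quotient. Hence the global index is $\lambda|G|=N_d(\lambda)$. For $\lambda=2$ this is the value in \cite[Conjecture 3.4]{ETW}.
\end{exmp}

\end{document}
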